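\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amssymb,amsmath}

\def\rto{\rightarrow}
\def\S{{\mathbb S}}
\def\II{{\mathcal I}}
\def\ZZ{{\mathcal Z}}
\def\kk{{\mathbf k}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[From zero divisors to ordered forms]{From zero divisors to ordered forms: application to transversals in the set algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Set algebra, twisted algebra, zero divisor, transversal, orbit algebra, permanent}
\subjclass[2020]{Primary: 05E40; Secondary: 05D15, 18M80, 20B05, 15A15}

\begin{abstract}
Pouzet proved that if two nonzero forms of degrees $m$ and $n$ have product zero in a set algebra of characteristic zero, then their supports have a common transversal of bounded size $\tau(m,n)$. His bound comes from Ramsey's theorem, and he raised the problem of finding a simple one. We prove that $\tau(m,n)<m4^mn$. This determines, for every fixed $m$, the order of growth of $\tau(m,n)$: it is linear in $n$. We also determine the first unknown value, $\tau(2,2)=8$, and improve the lower bound to $2mn$ when $m$ is a power of two dividing $n$.

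In the proof we forget the symmetry of a form at a controlled cost, and then remove its letters one at a time by deconcatenation. Applications are given to finite permutation groups and to permanents.
\end{abstract}

\maketitle

\section*{Introduction}

A {\sl form} of degree $m$ on a set $E$ is a function from the $m$-element subsets of $E$ to a field of characteristic zero. Forms are multiplied by the rule
\begin{equation}\label{E-product}
(fg)(U)=\sum_{S\subset U}f(S)\,g(U\setminus S),
\end{equation}
where a form is extended by zero to subsets of the wrong size. They span the {\sl set algebra} $\ZZ(E)$. Cameron \cite{Cam81} introduced the subalgebra of forms invariant under a permutation group in order to count orbits on subsets. He conjectured that it is an integral domain when the group has no finite orbit. Gilbey \cite{Gil04} treated the forms of degree one, and Pouzet \cite{Pou08} proved the conjecture.

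Pouzet deduced it from a statement in which no group appears. The {\sl support} of a form is the family of sets on which it does not vanish. A {\sl transversal} of a family is a set meeting all its members. He proved that there is a least integer $\tau(m,n)$ with the following property: if $f$ and $g$ are nonzero forms of degrees $m$ and $n$, on any set and over any field of characteristic zero, and if $fg=0$, then $\supp f\cup\supp g$ has a transversal with at most $\tau(m,n)$ elements. He also showed that
\begin{equation}\label{E-pouzet}
\tau(1,n)=2n,\qquad \tau(m,n)\geq (m+1)(n+1)-2.
\end{equation}
The equality is a weighted form of the theorem of Gottlieb \cite{Got66} and Kantor \cite{Kan72} on inclusion matrices.

Beyond degree one, the upper bounds of \cite{Pou08} are Ramsey numbers. In the first case they give
$$7\leq\tau(2,2)\leq 2(R+2),$$
where $R$ is the least integer such that every colouring of the pairs of an $R$-set with $5^{30}$ colours has a monochromatic $4$-set. In the introduction of \cite{Pou08}, Pouzet raises the problem of the values of $\tau$. He leaves open whether there is a very simple upper bound, for instance one quadratic in $m+n$. We know of no later improvement of his estimates.

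\medskip

Our main result, theorem \ref{T-main}, is the bound
$$\tau(m,n)<m\,4^m\,n .$$
Together with (\ref{E-pouzet}), it shows that $\tau(m,n)$ has exact order $n$ for every fixed $m$. It also gives $\tau(m,n)\leq(m+n)^2$ whenever $n\geq m4^m$. We do not decide whether a quadratic bound holds for all $m$ and $n$.

The set algebra is related to twisted algebras. Livernet \cite{Liv10}, extending work of Patras and Reutenauer \cite{PatReu04}, studies what remains of a twisted bialgebra when the actions of the symmetric groups are forgotten. If the product is summed over shuffles, and if the coproduct is restricted to the cuts of a word into a beginning and an end, the two operations are still compatible. The product (\ref{E-product}) is such a sum over shuffles, and the cuts make sense as soon as the two parts of the word lie in disjoint sets. Proposition \ref{P-cut} is an elementary analogue of this compatibility.

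The proof has two steps. The first step forgets the symmetry. A zero divisor becomes nilpotent once a few points are removed. Cutting it into $m$ letters then produces an {\sl ordered form}, which is a function on a product $Y_1\times\cdots\times Y_m$ with no symmetry at all. Proposition \ref{P-order} says that this form is still nilpotent, of controlled order. The second step cuts off the letters of the ordered form one at a time, while keeping an annihilator of controlled size. It leads to theorem \ref{T-ordered}. Two classical arguments are used on the way, McCoy's for zero divisors in polynomial rings and Ritt's for derivatives of nilpotent elements. Derivations are used to a related end by Erman, Sam and Snowden \cite{ESS19}, who prove that certain limits of polynomial rings are polynomial rings.

In degree two the method gives sharp results. The following table compares them, and the general bound, with what was known.

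\bigskip

\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
Degrees & Known from \cite{Pou08} & This paper & Thm\\ \hline
any $m,n$ & Ramsey upper bound & $\tau<m4^mn$ & \ref{T-main}\\ \hline
$m=2$ & Ramsey upper bound & $\tau\leq 7n$ & \ref{T-quadratic}\\ \hline
$m=n=2$ & $7\leq\tau\leq 2(R+2)$ & $\tau=8$ & \ref{T-eight}\\ \hline
$m=2^j$ divides $n$ & $\tau\geq mn+m+n-1$ & $\tau\geq 2mn$ & \ref{T-lower}\\ \hline
\end{tabular}
\end{center}

\bigskip

Section 1 sets up the set algebra and its cuts. Section 2 contains the two lemmas on nilpotent elements. In section 3 we introduce ordered forms and prove the main theorem. Section 4 treats lower bounds and quadratic forms. Section 5 applies the results to finite permutation groups and to permanents.

\medskip

The ground field $\kk$ has characteristic zero, and the degrees $m$ and $n$ are positive unless otherwise stated.

\setcounter{tocdepth}{2}
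\tableofcontents

\section{The set algebra and its cuts}

\subsection{Supports and transversals}\label{S-supports}

For a form $f$ of positive degree, let $\tau(f)$ be the least size of a transversal of $\supp f$. Let $\nu(f)$ be the largest number of pairwise disjoint members of $\supp f$. The union of a maximal disjoint subfamily is a transversal, so
\begin{equation}\label{E-taunu}
\tau(f)\leq m\,\nu(f)\qquad\text{if $f$ has degree $m$.}
\end{equation}
In degree zero we set $\nu(0)=0$, and $\nu(c)=\infty$ for a nonzero scalar $c$.

\subsubsection{Reduction to finite sets}
By (\ref{E-product}), restriction to a subset of $E$ is a morphism of algebras. Moreover, if a family of finite sets has no transversal of size at most $t$, then neither does some finite subfamily. To see this, choose a member $S$ and apply induction on $t$, for each $y\in S$, to the members avoiding $y$.

A counterexample to any of our upper bounds on $\nu$ or $\tau$ would therefore restrict to a counterexample on a finite set. From now on $E$ is finite. The condition $|E|\geq m+n$, which is part of the definition of $\tau(m,n)$ in \cite{Pou08}, can be ignored, because forms can be extended by zero to a larger set.

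\subsubsection{Generic combinations}
Let $h_1,\ldots,h_s$ be forms of the same degree. Since $\kk$ is infinite, there are scalars $c_i$ such that
$$\supp\Big(\sum_i c_ih_i\Big)=\bigcup_i\supp h_i .$$
We call such a sum a {\sl generic combination} of the $h_i$.

\subsection{The twisted algebra of injective words}

\subsubsection{Definition}
Let $\II_E(n)$ be the space of functions on the words of length $n$ in $E$ with no repeated letter. The group $S_n$ acts by permuting the positions. The product
$$(\varphi\cdot\psi)(y_1\ldots y_{p+q})=\varphi(y_1\ldots y_p)\,\psi(y_{p+1}\ldots y_{p+q})$$
makes $\II_E$ a commutative algebra in the category of $\S$-modules. Its symmetrized product, in the sense of \cite{PatReu04} and \cite{Liv10}, is obtained by summing over all $(p,q)$-shuffles. The $S_n$-invariant functions are the forms of degree $n$, and on them the symmetrized product is (\ref{E-product}).

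Write $x_S$ for the characteristic function of the subset $S$, and $x_y$ for $x_{\{y\}}$. Then $x_S=\prod_{y\in S}x_y$ and
$$\ZZ(E)=\kk[x_y:y\in E]/(x_y^2:y\in E).$$
We regard $\ZZ(E')$ as a subalgebra of $\ZZ(E)$ when $E'\subset E$.

\medskip

Deconcatenation sends a function $\varphi$ to the function $(w,w')\mapsto\varphi(ww')$. It is not defined on all pairs of injective words, since $ww'$ may have a repeated letter. It is defined when $w$ is a word in a subset $Y$ and $w'$ is a word in $E\setminus Y$. On forms, its compatibility with the symmetrized product reads as follows.

\subsubsection{Proposition}\label{P-cut}{\it Let $Y\subset E$. Every $f\in\ZZ(E)$ has a unique expansion
$$f=\sum_{S\subset Y}x_Sf_S,\qquad f_S\in\ZZ(E\setminus Y),$$
and $f\mapsto\sum_S x_S\otimes f_S$ is an isomorphism of algebras $\ZZ(E)\rto\ZZ(Y)\otimes\ZZ(E\setminus Y)$. In other words,
\begin{equation}\label{E-cut}
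(fg)_S=\sum_{S'\subset S}f_{S\setminus S'}\,g_{S'}.
\end{equation}}

\noindent{\sl Proof.} Each monomial is uniquely the product of a monomial in the variables of $Y$ and a monomial in the other variables. Each defining relation involves a single variable. \hfill$\Box$

\medskip

We call this expansion the {\sl cut of $f$ along $Y$}. The coefficient $f_\emptyset$ is the restriction of $f$ to $E\setminus Y$. For $y\in Y$, formula (\ref{E-cut}) is a Leibniz rule:
\begin{equation}\label{E-leibniz}
(fg)_y=f_yg_\emptyset+f_\emptyset g_y,\qquad (f^{j+1})_y=(j+1)\,f_y\,f_\emptyset^{\,j}.
\end{equation}
The factor $f_\emptyset^{\,j}$ does not depend on $y$. It is this fact that will allow us to take generic combinations of the $f_y$.

\section{From zero divisors to nilpotent elements}

This section collects the two algebraic lemmas that we need. The first is a variant of McCoy's argument \cite{McC42}. The second is Ritt's lemma, see \cite[chapter I]{Kap57}. We include both proofs because the exponents matter.

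\subsection{Zero divisors}

\subsubsection{Lemma}\label{L-mccoy}{\it Let $f,g\in\ZZ(E)$ satisfy $fg=0$, and cut them along a set $S$. Then
$$f_\emptyset^{\,|S|+1}g_S=0.$$
In particular, if $g$ is a form of degree $n$ and $S\in\supp g$, then the restriction of $f$ to $E\setminus S$ has zero $(n+1)$-st power.}

\medskip

\noindent{\sl Proof.} We prove that $f_\emptyset^{\,|U|+1}g_U=0$ for all $U\subset S$, by induction on $|U|$. By (\ref{E-cut}),
$$f_\emptyset\, g_U=-\sum_{U'\subsetneq U}f_{U\setminus U'}\,g_{U'}.$$
By induction, multiplication by $f_\emptyset^{\,|U|}$ kills every term on the right. In the last assertion $g_S$ is a nonzero scalar. \hfill$\Box$

\medskip

We identify the support of a linear form with a subset of $E$. The next statement is a version of the theorem of Gottlieb and Kantor, compare \cite{Pou08}.

\subsubsection{Corollary}\label{C-linear}{\it Let $\ell$ be a linear form with support $L$, and let $u$ be a form such that $\ell u=0$. Every $T\in\supp u$ satisfies
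$$|L\setminus T|\leq|L\cap T|.$$}

\noindent{\sl Proof.} Cut $u$ along $E\setminus L$, and let $v\in\ZZ(L)$ be the coefficient of $x_{T\setminus L}$. Then $\ell v=0$ and $L\cap T\in\supp v$. By lemma \ref{L-mccoy}, the restriction of $\ell$ to $L\setminus T$ has zero $(|L\cap T|+1)$-st power. But its $|L\setminus T|$-th power is a nonzero multiple of $x_{L\setminus T}$. \hfill$\Box$

\subsection{Nilpotent elements}

\subsubsection{Lemma}\label{L-ritt}{\it Let $A$ be a commutative $\kk$-algebra, and let $a=a_0+a_1t+\cdots$ be an element of $A[t]$ with $a^{r+1}=0$. Then $a_1^{2r+1}=0$.}

\medskip

\noindent{\sl Proof.} Let $a'=da/dt$. We claim that
$$a^{r+1-i}(a')^{2i-1}=0\qquad\text{for }1\leq i\leq r+1.$$
For $i=1$, differentiate $a^{r+1}=0$. Suppose the relation holds for some $i\leq r$. Differentiating it and multiplying by $a'$ gives
$$(r+1-i)\,a^{r-i}(a')^{2i+1}+(2i-1)\,a^{r+1-i}(a')^{2i-1}a''=0.$$
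The second term is zero, which proves the relation for $i+1$. Finally take $i=r+1$ and $t=0$. \hfill$\Box$

\section{Ordered forms}

In this section we prove the main theorem. We first pass from a nilpotent form to a nilpotent ordered form, and then bound the number of disjoint sets in the support of the latter.

\subsection{Forgetting the symmetry}

\subsubsection{Definition}
Let $E=Y_1\sqcup\cdots\sqcup Y_m$. The sets $Y_a$ are called {\sl layers}. A form is {\sl ordered} if every member of its support has exactly one point in each layer. Thus an ordered form is an arbitrary function on $Y_1\times\cdots\times Y_m$. For $m=0$ it is a scalar.

An element of $\ZZ(E)$ has {\sl width at most $d$} if every monomial occurring in it has at most $d$ variables in each layer.

\subsubsection{Proposition}\label{P-order}{\it Let $f$ be a form of degree $m$ such that $f^{r+1}=0$. There is an ordered form $F$ with $m$ layers such that
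$$\nu(F)\geq\nu(f)\qquad\text{and}\qquad F^{\,2^{m-1}r+1}=0.$$}

\noindent{\sl Proof.} Choose $\nu(f)$ disjoint members of $\supp f$ and restrict $f$ to their union. Number the points of each of them from $1$ to $m$, and let $Y_a$ be the set of points numbered $a$. Let $F$ be the sum of the terms of $f$ which have exactly one variable in each layer. The chosen sets belong to $\supp F$, so $\nu(F)\geq\nu(f)$.

For each $a$ there is a morphism of algebras $\ZZ(E)\rto\ZZ(E)[t]$ which multiplies the variables of $Y_a$ by $t$ and fixes the others. Applying lemma \ref{L-ritt} to the image of an element $h$, we find that if $h^{s+1}=0$, then the component of $h$ of degree one in $Y_a$ has zero $(2s+1)$-st power.

Apply this successively for $a=1,\ldots,m-1$, starting with $f$. The form obtained has degree one in each of the first $m-1$ layers. It has total degree $m$, so it is $F$. \hfill$\Box$

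\subsection{Removing one letter}

\subsubsection{Lemma}\label{L-peel}{\it Let $F$ be an ordered form with layers $Y_1,\ldots,Y_m$, where $m\geq1$. Let $v\in\ZZ(E\setminus Y_m)$ be nonzero and of width at most $d$, and assume that $F^{s+1}v=0$. Then there are an ordered form $F'$ with layers $Y_1,\ldots,Y_{m-1}$ and a nonzero element $u\in\ZZ(E\setminus Y_m)$ of width at most $d+s$ such that
$$F'u=0\qquad\text{and}\qquad\nu(F)\leq s+\nu(F').$$}

\noindent{\sl Proof.} Let $j$ be the largest integer such that $w=F^jv$ is nonzero. Then $0\leq j\leq s$. Every monomial of $w$ has exactly $j$ variables in $Y_m$, and at most $d+j$ in each other layer. Choose one of these monomials, and let $S$ be the set of its points in $Y_m$. Write
$$w=x_Su+(\text{terms involving a variable of }Y_m\setminus S),$$
with $u\in\ZZ(E\setminus Y_m)$. The element $u$ is nonzero and has width at most $d+s$.

Cut along $Y=Y_m\setminus S$. We have $w_\emptyset=x_Su$. Since $v$ involves no variable of $Y$, formula (\ref{E-leibniz}) gives, for every $y\in Y$,
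$$0=(F^{j+1}v)_y=(j+1)\,F_y\,w_\emptyset=(j+1)\,x_S\,F_y\,u .$$
As $F$ is ordered, $F_y$ is an ordered form with layers $Y_1,\ldots,Y_{m-1}$. In particular $F_yu$ lies in $\ZZ(E\setminus Y_m)$, and it follows that $F_yu=0$.

Let $F'$ be a generic combination of the $F_y$, for $y\in Y$. Then $F'u=0$. The support of $F'$ contains $M\setminus Y_m$ for every $M\in\supp F$ which avoids $S$. In a disjoint subfamily of $\supp F$, at most $j$ members meet $S$. Hence $\nu(F')\geq\nu(F)-j$. For $m=1$ this inequality uses the convention of section \ref{S-supports}. \hfill$\Box$

\subsubsection{Theorem}\label{T-ordered}{\it Let $F$ be an ordered form with $m$ layers.
\begin{itemize}
\item[(i)] If $m\geq0$ and $Fu=0$ for some nonzero $u$ of width at most $d$, then $\nu(F)\leq(2^{m+1}-2)\,d$.
\item[(ii)] If $m\geq1$ and $F^{r+1}=0$, then $\nu(F)\leq(2^m-1)\,r$.
\end{itemize}}

\medskip

\noindent{\sl Proof.} We prove (i) by induction on $m$. For $m=0$ the scalar $F$ is zero.

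Let $m\geq1$. Among the monomials of $u$, choose one with as many variables in $Y_m$ as possible, and let $S$ be the set of its points in $Y_m$. Then $|S|\leq d$. Cut along $S$. The coefficient $v=u_S$ is nonzero and has width at most $d$. By the choice of $S$, it involves no variable of $Y_m$.

Lemma \ref{L-mccoy} gives $F_\emptyset^{\,d+1}v=0$. The form $F_\emptyset$ is ordered on $E\setminus S$, and $\nu(F)\leq d+\nu(F_\emptyset)$. Apply lemma \ref{L-peel} to $F_\emptyset$ and $v$, with $s=d$. It provides an ordered form $F'$ with $m-1$ layers which annihilates a nonzero element of width at most $2d$. By induction,
$$\nu(F)\leq 2d+\nu(F')\leq 2d+(2^m-2)\,2d=(2^{m+1}-2)\,d.$$

For (ii), apply lemma \ref{L-peel} with $v=1$, $d=0$ and $s=r$. Then (i), for $m-1$ layers, gives $\nu(F)\leq r+(2^m-2)\,r$. \hfill$\Box$

\subsection{The upper bound}

\subsubsection{Theorem}\label{T-matching}{\it Let $f$ be a form of degree $m$.
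\begin{itemize}
\item[(i)] If $f^{r+1}=0$, then $\nu(f)\leq 2^{m-1}(2^m-1)\,r$.
\item[(ii)] If $fg=0$ for some nonzero form $g$ of degree $n$, then
$$\nu(f)\leq 2^{2m-1}n\qquad\text{and}\qquad\tau(f)\leq m\,2^{2m-1}n.$$
\end{itemize}}

\medskip

\noindent{\sl Proof.} Assertion (i) follows from proposition \ref{P-order} and theorem \ref{T-ordered} (ii).

For (ii), choose $S\in\supp g$ and let $f_\emptyset$ be the restriction of $f$ to $E\setminus S$. By lemma \ref{L-mccoy}, $f_\emptyset^{\,n+1}=0$. Hence
$$\nu(f)\leq n+\nu(f_\emptyset)\leq n+2^{m-1}(2^m-1)\,n\leq 2^{2m-1}n.$$
The bound on $\tau(f)$ follows from (\ref{E-taunu}). \hfill$\Box$

\medskip

It remains to meet the support of $g$ as well, without an exponential loss in $n$.

\subsubsection{Lemma}\label{L-union}{\it Let $f$ and $g$ be nonzero forms of degrees $m$ and $n$ with $fg=0$, and let $H$ be a transversal of $\supp f$. If the restriction of $g$ to $E\setminus H$ is nonzero, then it is annihilated by a nonzero form of degree $j$, for some $1\leq j<m$.}

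\medskip

\noindent{\sl Proof.} Cut along $H$. Choose $S\subset H$ minimal for inclusion such that $f_S\neq0$. Since $f_\emptyset=0$, the set $S$ is not empty, and $f_S$ has degree $j=m-|S|<m$. By minimality, formula (\ref{E-cut}) reduces to $f_S\,g_\emptyset=0$. As $g_\emptyset\neq0$, the form $f_S$ is not a scalar. \hfill$\Box$

\subsubsection{Theorem}\label{T-main}{\it For all $m,n\geq1$,
$$\tau(m,n)\leq n\sum_{j=1}^m j\,2^{2j-1}<m\,4^m\,n.$$
Consequently, for each fixed $m$, the ratio $\tau(m,n)/n$ lies between $m+1$ and $m4^m$ for all $n$.}

\medskip

\noindent{\sl Proof.} We use induction on $m$. Let $f$ and $g$ be nonzero forms of degrees $m$ and $n$ with $fg=0$. By theorem \ref{T-matching}, $\supp f$ has a transversal $H$ with at most $m2^{2m-1}n$ points.

If $H$ meets every member of $\supp g$, we are done. By lemma \ref{L-union}, this is always so when $m=1$. Otherwise, the same lemma and the induction hypothesis show that the members of $\supp g$ avoiding $H$ have a transversal with at most $n\sum_{j<m}j2^{2j-1}$ points. Adding it to $H$ proves the first inequality.

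The second inequality follows from $\sum_{j=1}^m2^{2j-1}=\frac23(4^m-1)$. The lower bound $m+1$ comes from (\ref{E-pouzet}). \hfill$\Box$

\subsubsection{Remark}
For $m=1$ the first inequality gives the exact value $2n$. The proof does not use the finiteness of $\tau(m,n)$, so it also provides a proof of Pouzet's theorem without Ramsey theory. Characteristic zero cannot be dispensed with: in characteristic $p$, the form $\sum_{y\in E}x_y$ has zero $p$-th power, however large $E$ is.

\section{Lower bounds and quadratic forms}

We first construct zero divisors with larger transversals than those of \cite{Pou08}. We then show that the construction is optimal for nilpotent quadratic forms, and for pairs of quadratic forms.

\subsection{Lower bounds}

\subsubsection{Example}\label{Ex-pentagon}
Let $E=\mathbb Z/5\mathbb Z$, let $\kk$ contain a primitive cube root of unity $\omega$, and set
$$a=\omega\sum_{i}x_ix_{i+1}+\sum_ix_ix_{i+2}.$$
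The splittings $12|34$, $13|24$ and $14|23$ of $\{1,2,3,4\}$ have weights $\omega^2$, $1$ and $\omega$. Hence $a^2$ vanishes on this set, and by cyclic symmetry $a^2=0$. The support of $a$ consists of all the pairs of $E$, so $\tau(a)=4$.

\medskip

We now substitute this form into itself. On supports this is the usual composition of hypergraphs, under which transversal numbers multiply, as in the constructions of Erd\H os and Lov\'asz \cite{ErdLov75}.

\subsubsection{Theorem}\label{T-lower}{\it If $m$ is a power of two and $m$ divides $n$, then $\tau(m,n)\geq2mn$.}

\medskip

\noindent{\sl Proof.} We construct forms $A_j$ of degree $2^j$ such that $A_j^2=0$ and $\tau(A_j)=4^j$. Let $A_0$ be a single variable. Given $A_j$, take five copies of it on disjoint sets. They have square zero, so they can be substituted for the five variables of $a$. The result $A_{j+1}$ has degree $2^{j+1}$ and square zero.

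The support of $A_{j+1}$ consists of the unions of two sets taken from the supports of two different copies. A set is therefore a transversal of it if and only if it is a transversal for at least four of the five copies. Hence $\tau(A_{j+1})=4\tau(A_j)$.

Let $m=2^j$ and $n=qm$. Take $2q$ copies $B_1,C_1,\ldots,B_q,C_q$ of $A_j$ on disjoint sets, and put
$$f=\sum_{i=1}^q(B_i+C_i),\qquad g=\prod_{i=1}^q(B_i-C_i).$$
These forms are nonzero, of degrees $m$ and $n$. Since $(B_i+C_i)(B_i-C_i)=0$, we have $fg=0$. Finally $\tau(f)=2qm^2=2mn$. \hfill$\Box$

\medskip

The difference between $2mn$ and the lower bound in (\ref{E-pouzet}) is $(m-1)(n-1)$. So that bound is not sharp for any of these pairs with $m\geq2$.

\subsection{Nilpotent quadratic forms}

\subsubsection{Theorem}\label{T-quadratic}{\it If $f$ is a quadratic form and $f^{r+1}=0$, then $\tau(f)\leq4r$. This bound is attained for every $r$.

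If $f$ is a quadratic form which annihilates a nonzero form of degree $n$, then $\tau(f)\leq5n$. Moreover $\tau(2,n)\leq7n$.}

\medskip

\noindent{\sl Proof.} We may assume that $r\geq1$ and $f^r\neq0$. Regard $\supp f$ as a graph on $E$, and choose $T\in\supp f^r$. Let $Y$ be a maximal subset of $E\setminus T$ containing no edge, and let $L\subset E\setminus Y$ be the set of neighbours of the points of $Y$. By maximality, $E\setminus Y=T\cup L$.

Cut along $Y$. By (\ref{E-leibniz}), $f_yf_\emptyset^{\,r}=0$ for every $y\in Y$. A generic combination $\ell$ of the linear forms $f_y$ has support $L$ and satisfies $\ell f_\emptyset^{\,r}=0$. Since $T\in\supp f_\emptyset^{\,r}$, corollary \ref{C-linear} gives $|L\setminus T|\leq|T|=2r$. So $E\setminus Y$ is a transversal with at most $4r$ points.

The sum of $r$ copies of the form $a$ of example \ref{Ex-pentagon}, on disjoint sets, attains the bound.

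If $fg=0$ with $g$ nonzero of degree $n$, remove a member of $\supp g$ and apply lemma \ref{L-mccoy}. This gives $\tau(f)\leq n+4n$. By lemma \ref{L-union}, at most $\tau(1,n)=2n$ further points are needed to meet $\supp g$. \hfill$\Box$

\subsection{The value of $\tau(2,2)$}

\subsubsection{Lemma}\label{L-four}{\it Let $\ell$ be a nonzero linear form with support $L$, and let $q$ be a quadratic form with $\ell q=0$. Then $q^3=0$. Moreover $\tau(q)\leq2$, unless $|L|=4$ and $\supp q$ consists of all the pairs of $L$.}

\medskip

\noindent{\sl Proof.} Assume $q\neq0$. By corollary \ref{C-linear}, every $T\in\supp q$ satisfies $|L|\leq2|L\cap T|$. If $|L|\leq2$, then $L$ is a transversal of $\supp q$. Otherwise $|L|\leq4$ and every member of $\supp q$ is contained in $L$. In both cases $q^3=0$. A graph on at most four vertices has a transversal with at most two points, unless it is the complete graph on four vertices. \hfill$\Box$

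\subsubsection{Theorem}\label{T-eight}{\it One has $\tau(2,2)=8$.}

\medskip

\noindent{\sl Proof.} Theorem \ref{T-lower} gives $\tau(2,2)\geq8$. Let $f$ and $g$ be nonzero quadratic forms with $fg=0$.

Suppose first that $f^3=g^3=0$. A generic combination of $f$ and $g$ then has cube zero, and its support is $\supp f\cup\supp g$. By theorem \ref{T-quadratic}, this family has a transversal with at most $8$ points.

By symmetry we may now assume that $f^3\neq0$. Choose $T\in\supp f^3$, so that $|T|=6$, and cut along $T$. If a member $S$ of $\supp g$ avoided $T$, then the restriction of $f$ to $E\setminus S$ would have nonzero cube, contrary to lemma \ref{L-mccoy}. Hence $g_\emptyset=0$, that is, $T$ is a transversal of $\supp g$. It is enough to prove that $\tau(f_\emptyset)\leq2$. Suppose that this fails.

For distinct $s,t\in T$, formula (\ref{E-cut}) gives
\begin{equation}\label{E-eight}
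f_\emptyset\,g_t=0,\qquad g_{\{s,t\}}f_\emptyset+f_sg_t+f_tg_s=0,
\end{equation}
where the $f_t$ and $g_t$ are linear forms and the $g_{\{s,t\}}$ are scalars. If all the $g_t$ were zero, so would be all the $g_{\{s,t\}}$, and $g$ would be zero. Hence $f_\emptyset$ is annihilated by a nonzero linear form $\ell\in\ZZ(E\setminus T)$.

By lemma \ref{L-four}, the support $L$ of $\ell$ has four points and $\supp f_\emptyset$ consists of all the pairs of $L$. The same lemma shows that every nonzero linear form annihilating $f_\emptyset$ has support $L$. Two independent such forms would have a nonzero combination with smaller support. Therefore $g_t=\beta_t\ell$ for some scalars $\beta_t$.

The second relation in (\ref{E-eight}) now reads
$$g_{\{s,t\}}f_\emptyset=\lambda\ell$$
for some linear form $\lambda$. Multiplying by $\ell$ gives $\lambda\ell^2=0$. Rescale the variables so that $\ell=\sum_{y\in L}x_y$. The relation $\lambda\ell^2=0$ says that $\lambda$ vanishes outside $L$, and that its values on any three points of $L$ have sum zero. Hence $\lambda=0$, and so $g_{\{s,t\}}=0$.

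We have shown that $g=\beta\ell$, where $\beta=\sum_{t\in T}\beta_tx_t$ is nonzero. Let $q$ be the restriction of $f$ to $T$. The component of $fg$ of degree three in the variables of $T$ is $q\beta\ell$. As $\ell$ is a nonzero form on $E\setminus T$, it follows that $q\beta=0$. Lemma \ref{L-four} gives $q^3=0$, which contradicts $T\in\supp f^3$. \hfill$\Box$

\section{Application to permutation groups and permanents}

\subsection{Orbits of finite permutation groups}

Let $G$ be a permutation group on a finite set $E$, and let $\theta(n)$ be its number of orbits on $n$-element subsets. Livingstone and Wagner \cite{LivWag65} proved that $\theta(n+1)\geq\theta(n)$ if $|E|>2n$.

For oligomorphic groups without finite orbits, Cameron observed that the integrity of the orbit algebra implies the stronger inequality $\theta(m+n)\geq\theta(m)+\theta(n)-1$, see \cite{Pou08}. Pouzet's bounds yield this inequality for finite groups only when the orbits have Ramsey size. Theorem \ref{T-matching} yields it in a range linear in $n$, as in the theorem of Livingstone and Wagner.

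\subsubsection{Theorem}\label{T-orbits}{\it If every orbit of $G$ on the nonempty set $E$ has more than $m^2\,2^{2m-1}n$ points, then
$$\theta(m+n)\geq\theta(m)+\theta(n)-1.$$
For $m=2$ it is enough that every orbit has more than $10n$ points.}

\medskip

\noindent{\sl Proof.} Take $\kk=\mathbb C$. Let $V_j$ be the space of invariant forms of degree $j$, so that $\dim V_j=\theta(j)$. Let $N$ be the least size of an orbit on $E$.

Let $f\in V_m$ be nonzero, let $S\in\supp f$, and let $H$ be a transversal of $\supp f$. Every translate $\gamma S$ meets $H$, while the average of $|\gamma S\cap H|$ over $\gamma\in G$ is at most $m|H|/N$. Hence $\tau(f)\geq N/m$. By theorem \ref{T-matching}, or by theorem \ref{T-quadratic} when $m=2$, the form $f$ annihilates no nonzero form of degree $n$.

So the kernel of the product $V_m\otimes V_n\rto V_{m+n}$ contains no nonzero decomposable tensor. The decomposable tensors form a closed cone of dimension $\theta(m)+\theta(n)-1$. Over $\mathbb C$, a linear subspace meeting this cone only at the origin has codimension at least this number. \hfill$\Box$

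\subsection{Permanents and hafnians}

The {\sl permanent rank} of a matrix is the largest size of a square submatrix with nonzero permanent. Its {\sl term rank} is the largest number of nonzero entries no two of which share a row or a column. Yu \cite{Yu99} proved that the rank is at most twice the permanent rank, over any field. The term rank can be arbitrarily larger than the rank. In characteristic zero it, too, is controlled by the permanent rank.

\subsubsection{Corollary}{\it Over a field of characteristic zero, the term rank of a matrix is at most three times its permanent rank.

If all the principal hafnians of order $2r+2$ of a symmetric matrix vanish, then there is a set of at most $4r$ indices whose rows and columns contain all the nonzero off-diagonal entries. The constant $4$ is best possible.}

\medskip

\noindent{\sl Proof.} A matrix $(b_{ij})$ defines an ordered form $F=\sum b_{ij}x_iy_j$ with two layers, and its term rank is $\nu(F)$. The coefficients of $F^k$ are $k!$ times the $k\times k$ permanents. Apply theorem \ref{T-ordered} (ii).

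A symmetric matrix defines the form $f=\sum_{i<j}b_{ij}x_ix_j$. The coefficients of $f^k$ are $k!$ times the principal hafnians of order $2k$. Apply theorem \ref{T-quadratic}. \hfill$\Box$

\subsubsection{Conclusion}
The growth of $\tau(m,n)$ in one variable is now known up to a factor depending on the other, and $\tau(2,2)$ is known exactly. The dependence on the smaller degree remains open. On the diagonal, our results give
$$2m^2\leq\tau(m,m)<m^2\,4^m$$
when $m$ is a power of two. The exponential factor has two sources, proposition \ref{P-order} and lemma \ref{L-peel}, each of which doubles an estimate at every layer. The exact values $\tau(1,n)=2n$ and $\tau(2,2)=8$, together with theorem \ref{T-lower}, suggest asking whether $\tau(m,n)\leq2mn$ for all $m$ and $n$.

\end{document}
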